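\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Emb}{\mathrm{Emb}_f}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Man}{f\mathcal{M}an}
\newcommand{\MMod}{M_\tau^{\circlearrowright}\mathcal{M}od}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A direct construction of the Kontsevich--Soibelman action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Horel's theorems on actions of the Kontsevich--Soibelman operad and of its higher dimensional versions. For an associative ring spectrum the action is given by a formula. Hochschild cochains are endomorphisms of the bar construction, each disk applies an endomorphism to the interval lying under it, and the disks act in order of height. Neither Deligne's conjecture nor its swiss-cheese version is used. In every dimension, we deduce the action of a swiss-cheese algebra on factorization homology from the theorem of small simplices.
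\end{abstract}

\maketitle
\tableofcontents

Polyvector fields on a manifold act on differential forms by contraction and by the Lie derivative, and Cartan's formula relates these two actions. For an associative algebra, Hochschild cohomology acts on Hochschild homology in the same way. Kontsevich and Soibelman \cite{KS} introduced an operad $\KS$ of disks on a cylinder to describe this structure before passing to homology. Horel \cite{Hor} established the following result.

\begin{theo}\label{A}
Let $A$ be an associative algebra in modules over a commutative symmetric ring spectrum, or in chain complexes over a commutative ring. The Hochschild cohomology and the Hochschild homology of $A$ are weakly equivalent to the two components of a $\KS$-algebra.
\end{theo}

He obtains it by combining Thomas's solution of the swiss-cheese conjecture \cite{Tho} with the main theorem of his paper, \cite[Theorem 9.1]{Hor}, which reads as follows. The notation is recalled in Section 1.

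\begin{theo}\label{B}
Let $(B,A)$ be an algebra over the swiss-cheese operad $\E_d^\partial$ and let $M$ be a framed $(d-1)$-manifold. There is an $\MMod$-algebra $(B',H)$ with $B'\simeq B$ as $\E_d$-algebras and $H\simeq\int_MA$.
\end{theo}

We prove both theorems, independently of each other and of the results of \cite{Hor}.

The other proofs of Theorem \ref{A} known to us are also indirect. Dolgushev, Tamarkin and Tsygan \cite{DTT} work with a combinatorial dg operad, which then has to be compared with the geometric one. Iwanari \cite{Iwa} treats stable $\infty$-categories, using Dunn additivity and a decomposition theorem for $\KS$-algebras. Here the operad $\KS$ itself acts, strictly, by formula \eqref{formula}. The reason is that the realized bar construction $P$ of $A$ satisfies $P\wedge_AP\cong P$, so an endomorphism of $P$ can be applied to any subinterval of an interval or a circle.

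The idea of composing operators in order of height is due to Budney \cite{Bud}, who used it for long knots. The closest earlier work is that of Morrison and Walker \cite{MW}, who apply endomorphisms of blob complexes to successive regions and obtain Deligne's conjecture up to coherent homotopy. Kock and To\"en \cite{KT} exploit the same interchange between composition and tensor product. Our cutting lemma is a form of the prismatic subdivision in \cite{MS}, and the action of homeomorphisms on realizations is discussed in \cite{Dri}. What we add is that, on the bar construction, these ideas give a strict action which includes the cylinder.

For Theorem \ref{B} we keep Horel's idea of evaluating factorization homology on the collar $M\times[0,1)$. The work lies in identifying the result with $\int_MA$. Horel does this with Lurie's Seifert--van Kampen theorem and a comparison of operadic and categorical homotopy Kan extensions. We use the bar model of \cite{May,And,Mil} and the theorem of small simplices. The covers we use are those of Weiss, as in \cite{BW,AF}. The argument applies to chain complexes over any commutative ring, while the one in \cite{Hor} is given over $\mathbb{Q}$-algebras.

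We do not reprove Thomas's theorem. As in \cite{Hor}, it is needed to apply Theorem \ref{B} to higher Hochschild cohomology (Corollary \ref{higher}). It is not used in the proof of either theorem above.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section 1 defines the operads.
\item Sections 2 and 3 prove Theorem \ref{A}.
\item Sections 4 and 5 prove Theorem \ref{B}. They do not depend on Sections 2 and 3.
\end{itemize}

\subsection*{Conventions}
Algebras are unital, and Hochschild homology and cohomology are derived. Spaces are compactly generated and weakly Hausdorff. They act on simplicial categories through their singular complex, and on chain complexes through normalized singular chains.

In Theorem \ref{B} the ambient category $\mathbf C$ is one of the following:
\begin{itemize}
\item a cofibrantly generated symmetric monoidal simplicial model category with cofibrant unit, such as modules over a commutative symmetric ring spectrum with the absolute model structure;
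\item unbounded chain complexes over a commutative ring, with the projective model structure.
\end{itemize}
If the symmetric groups act freely on an operad, each of its algebras in $\mathbf C$ has a cofibrant replacement, whose underlying objects are cofibrant \cite[Theorem 6.3.1]{WY}. This applies to all the operads below. Numbered references to \cite{Hor} and \cite{DI} are to the arXiv versions.

\section{The operad $\KS$ and its higher versions}

Let $D^d$ be the open unit disk in $\R^d$ and let $S^1=\R/\mathbb Z$.

\begin{defi}
The operad $\KS$ has colors $a$ and $m$. An operation $(a,\dots,a)\to a$ is a configuration of disjoint little disks in $D^2$. An operation $(a,\dots,a,m)\to m$ is an embedding
\[D^2\sqcup\dots\sqcup D^2\sqcup S^1\times[0,1)\longrightarrow S^1\times[0,1)\]
of the following form. On the cylinder it is $(z,t)\mapsto(z+z_0,st)$ with $0<s\leq1$. On each disk it is
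\begin{equation}\label{disk}
(x,y)\mapsto(\alpha x+\beta,\gamma y+\delta),
\end{equation}
with $0<2\alpha<1$ and $\gamma>0$. There are no other operations.
\end{defi}

A round disk in the complement of the inner cylinder automatically has $2\alpha<1$. We allow $\alpha\neq\gamma$ because squeezing the cylinder flattens the disks.

\subsection*{Framed embeddings}
A framed $d$-manifold is a manifold with a trivialized tangent bundle. Along the boundary, the first $d-1$ vectors must be tangent to it and the last must point inward.

A point of $\Emb(N,N')$ is a smooth embedding $\phi$ taking boundary to boundary, together with a homotopy $p_t:N\to\mathrm{GL}(d)$ from the matrix of $d\phi$ to the identity. On $\partial N$ the homotopy stays in $\mathrm{GL}(d-1)\times\R_{>0}$. We use the weak $C^1$ topology for $\phi$ and the compact-open topology for $p$. Composition is
\[(\psi,q)(\phi,p)=(\psi\phi,(q\circ\phi)\cdot p).\]
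These are the spaces of \cite{And,Hor}. Framed $d$-manifolds are the colors of an operad $\Man_d$, with spaces of operations $\Emb(N_1\sqcup\dots\sqcup N_k,N)$.

If $\phi$ is a diffeomorphism, then $(\phi,p)$ has the inverse $(\phi^{-1},p^{-1}\circ\phi^{-1})$. So every framed manifold diffeomorphic to $D^d$ is isomorphic to $D^d$: choose $\phi$ to preserve orientations, and $p$ exists because the disk is contractible. In the same way, $(x,t)\mapsto(x,t\sqrt{1-|x|^2})$ gives an isomorphism from $D_+=D^{d-1}\times[0,1)$ to the half-disk. We use $D_+$ in place of the half-disk.

\begin{defi}
The operads $\E_d$ and $\E_d^\partial$ are the full suboperads of $\Man_d$ on $\{D^d\}$ and on $\{D^d,D_+\}$. Let $M$ be a framed $(d-1)$-manifold without boundary, and give $M\times[0,1)$ the product framing $\tau$. The suboperad $\MMod\subset\Man_d$ has colors $a=D^d$ and $m=M\times[0,1)$, and consists of all operations $(a,\dots,a)\to a$ and $(a,\dots,a,m)\to m$.
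\end{defi}

Taking the product with $[0,1)$ defines a map $\Man_{d-1}\to\Man_d$ on manifolds without boundary. It restricts to $\E_{d-1}\to\E_d^\partial$. This makes the second component of an $\E_d^\partial$-algebra $(B,A)$ into an $\E_{d-1}$-algebra.

\section{Configurations on intervals and on the circle}

Let $E$ be a commutative symmetric ring spectrum. Geometric realization and the singular complex form a monoidal Quillen equivalence between simplicial and topological $E$-modules. The singular complex is lax symmetric monoidal and preserves weak equivalences, so it carries $\KS$-algebras to $\KS$-algebras. We may therefore work with topological symmetric spectra. Smash products are taken over $E$.

We replace $A$ by a cofibrant and fibrant $E$-algebra. Then $A$ is an $\Omega$-spectrum, and its unit $E\to A$ is a cofibration of $E$-modules \cite[Theorem 12.1]{MMSS}. Put $A^e=A\wedge A^{\mathrm{op}}$.

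Let $X$ be the circle or a compact interval, possibly a point. Let $R_X(k)$ be the space of $k$-tuples of points of $X$, with a total order on each group of coinciding points. For an interval this is $\Sigma_k\times\{x_1\leq\dots\leq x_k\}$. For the circle and $k\geq1$ it is
\[\Sigma_k\times_{\mathbb Z}\{x\in\R^k\mid x_1\leq\dots\leq x_k\leq x_1+1\},\]
where the generator of $\mathbb Z$ sends $x$ to $(x_2,\dots,x_k,x_1+1)$ and permutes the labels cyclically. All these spaces are compact Hausdorff. Replacing a point by an ordered, possibly empty, group of coinciding points makes $R_X$ a right module over the associative operad $\Ass$.

\begin{defi}
We set $A[X]=R_X\circ_{\Ass}A$.
\end{defi}

Thus $A[X]$ consists of configurations in $X$ with labels in $A$. Labels are multiplied when points collide, and points labelled by the unit may be erased. Continuous nondecreasing maps of intervals, and orientation-preserving homeomorphisms of the circle, act continuously on these objects. If $X$ is a point then $A[X]=A$. For any interval $J$, adding points at the two ends makes $A[J]$ an $A$-bimodule.

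A \emph{cutting} of $X$ is a sequence of intervals $J_i=[t_{i-1},t_i]$ with $t_0\leq\dots\leq t_r$. Here $X=[t_0,t_r]$ for an interval, and $t_r=t_0+1$ for the circle. Concatenating configurations gives a map
\[\mu:A[J_1]\wedge\dots\wedge A[J_r]\to A[X].\]
These maps are associative under refinement of cuttings.

\begin{lemm}\label{cut}
The map $\mu$ identifies $A[X]$ with $A[J_1]\wedge_A\dots\wedge_AA[J_r]$, where for the circle the last factor is also tensored over $A$ with the first. In particular $\mu$ is an epimorphism.
\end{lemm}

\begin{proof}
The functor $R\mapsto R\circ_{\Ass}A$ preserves colimits and takes tensor products of right modules to smash products \cite[Chapters 5 and 6]{Fre}. So it suffices to prove the corresponding statement for the map
\[(R_{J_1}\otimes\dots\otimes R_{J_r})(k)\to R_X(k).\]
A preimage of a configuration is a way of dividing the ordered group at each cut point into consecutive blocks, one for each piece ending or starting there. Such a division exists. Any two divisions are related by moving points across cuts one at a time, and these moves are exactly the relations defining the relative tensor product. Finally, a continuous surjection between compact Hausdorff spaces is a quotient map.
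\end{proof}

From now on we write
\[I=[-1,1],\qquad P=A[I],\qquad C=\mathrm{Hom}_{A^e}(P,P),\qquad H=A[S^1].\]

\begin{lemm}\label{models}
The $E$-modules $C$ and $H$ are models for the topological Hochschild cohomology and homology of $A$.
\end{lemm}

\begin{proof}
The bimodule $P$ is the realization of the two-sided bar construction $[j]\mapsto A^{\wedge(j+2)}$. Indeed, write $\Delta^j=\{-1\leq x_1\leq\dots\leq x_j\leq1\}$ and place the $j+2$ factors at $-1,x_1,\dots,x_j,1$. Faces become collisions and degeneracies become insertions of the unit.

Since $E\to A$ is a cofibration, the bar construction is Reedy cofibrant, so $P$ is a cofibrant bimodule. Contracting $I$ to a point shows that the bimodule map $P\to A$ is a homotopy equivalence of spectra. It is therefore a level equivalence, and $P$ is an $\Omega$-spectrum. So $P$ is a cofibrant and fibrant replacement of the bimodule $A$, which proves the claim for $C$. Cutting the circle at one point gives $H\cong P\wedge_{A^e}A$, which proves the claim for $H$.
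\end{proof}

A \emph{little interval} in $X$ is an injective, increasing affine map $e:I\to X$. Choose a cutting in which $e(I)$ is a piece, and identify $A[e(I)]$ with $P$. By Lemma \ref{cut}, a bimodule endomorphism $f$ of $P$ determines a unique endomorphism $e_*f$ of $A[X]$ such that
\begin{equation}\label{local}
e_*f\circ\mu=\mu\circ(1\wedge\dots\wedge f\wedge\dots\wedge1).
\end{equation}
By associativity of $\mu$, this does not depend on how the rest of $X$ is cut. Here and below, formulas in elements of $C$ abbreviate maps out of smash powers of $C$. Thus $e_*$ is a map $C\to\mathrm{Hom}_E(A[X],A[X])$. For $X=I$ it takes values in $C$.

\begin{lemm}\label{rules}
The maps $e_*$ have the following properties.
\begin{enumerate}
\item Each $e_*$ is a map of monoids, and $\mathrm{id}_*$ is the identity.
\item If $e'$ is a little interval in $I$, then $(ee')_*=e_*e'_*$.
\item If $e(I)$ and $e'(I)$ have disjoint interiors, then $e_*f$ and $e'_*f'$ commute.
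\item If $g$ is an orientation-preserving homeomorphism of $X$ which is affine on $e(I)$, then $g\circ e_*f=(ge)_*f\circ g$.
\item For $X=I$ and for $X=S^1$, the map $e_*$ depends continuously on $e$.
\end{enumerate}
\end{lemm}

\begin{proof}
Properties (1)--(4) follow from \eqref{local} by precomposing with an epimorphism $\mu$. For (2), refine a cutting having $e(I)$ as a piece to one having $ee'(I)$ as a piece. For (3), use a cutting in which both intervals are pieces, so that $f$ and $f'$ act on different factors.

For (5), take first $X=S^1$ and fix a little interval $e_0$. Let $g_e$ be the homeomorphism with $g_ee_0=e$ which is affine on the complementary arc. It depends continuously on $e$, and (4) gives $e_*f=g_e\circ(e_0)_*f\circ g_e^{-1}$.

For $X=I$, let $\iota:I\to[-2,2]$ be the inclusion and $r$ the nondecreasing retraction. The same argument, with $e_0=\iota$ and homeomorphisms of $[-2,2]$, shows that $(\iota e)_*$ is continuous in $e$. Putting units in the two outer pieces in \eqref{local} gives $(\iota e)_*f\circ\iota=\iota\circ e_*f$. Hence $e_*f=r\circ(\iota e)_*f\circ\iota$ is continuous in $e$.
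\end{proof}

\section{Action of $\KS$}

Every disk in an operation of $\KS$ has the form \eqref{disk}. We call $\delta$ its \emph{height}. Its \emph{shadow} is the little interval $x\mapsto\alpha x+\beta$, which lies in $I$ if the output color is $a$ and in $S^1$ if it is $m$.

Two disks \emph{overlap} if the interiors of their shadows meet. In that case a vertical line through a common interior point meets them in two disjoint segments, centered at their heights. So the heights are different, and the disk of smaller height lies below the other on every such line.

An ordering of the disks is \emph{admissible} if, of any two overlapping disks, the lower one comes first. Any ordering by nondecreasing height is admissible.

\begin{proof}[Proof of Theorem \ref{A} for ring spectra]
Let $c$ be an operation with $k$ disks, with shadows $e_1,\dots,e_k$. Choose an admissible ordering $i_1,\dots,i_k$ and put
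\begin{equation}\label{formula}
\theta_c(f_1,\dots,f_k)=(e_{i_k})_*f_{i_k}\circ\dots\circ(e_{i_1})_*f_{i_1}.
\end{equation}
If the output color of $c$ is $a$, this is a map $C^{\wedge k}\to C$, and it is the action of $c$. If the output color is $m$, let $\rho$ be the rotation $z\mapsto z+z_0$ of $c$, and let $c$ act by
\[C^{\wedge k}\wedge H\to H,\qquad(f_1,\dots,f_k,h)\mapsto\theta_c(f_1,\dots,f_k)(\rho h).\]
We check that this makes $(C,H)$ a $\KS$-algebra.

\emph{Independence of the ordering.} Two admissible orderings disagree only on pairs of disks that do not overlap. One passes from one ordering to the other by adjacent transpositions of pairs on which they disagree. These do not change \eqref{formula}, by Lemma \ref{rules}(3). It follows that the action is equivariant. Identity operations act as the identity.

\emph{Continuity.} For each ordering, the operations whose heights are nondecreasing in that order form a closed set. These finitely many sets cover the space of operations, and on each of them \eqref{formula} is continuous by Lemma \ref{rules}(5).

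\emph{Substitution in a disk.} Insert an operation $c'$ in the $i$th disk of $c$. Take an admissible ordering for $c$, and replace $i$ in it by an admissible ordering for $c'$. The result is admissible. Indeed, if an inserted disk overlaps another disk $j$ of $c$, then so does disk $i$, and the two lie on the same side of $j$. By Lemma \ref{rules}(1) and (2), the factors of the inserted disks compose to $(e_i)_*\theta_{c'}$, as required.

\emph{Substitution in the cylinder.} Insert an operation $c'$, with rotation $\rho'$, in the cylinder of $c$. Its disks end up below all those of $c$, so we may list them first. Their shadows are rotated by $\rho$, so by Lemma \ref{rules}(4) their factors compose to $\rho\,\theta_{c'}\rho^{-1}$. The composite operation therefore acts on $H$ by
\[\theta_c\circ(\rho\,\theta_{c'}\rho^{-1})\circ\rho\rho'=(\theta_c\,\rho)\circ(\theta_{c'}\,\rho'),\]
as required.

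Lemma \ref{models} completes the proof.
\end{proof}

\begin{rem}
The basic operations are the expected ones. The product on $C$ is composition. A single disk on the cylinder acts by the cap product $f\wedge1$ on $H\cong P\wedge_{A^e}P$. The operations without disks give the circle action on the cyclic bar construction.
\end{rem}

\subsection*{The case of chain complexes}
This case follows by a change of model. Let $k$ be a commutative ring. We use three general facts.
\begin{itemize}
\item The symmetric monoidal $\infty$-category of $Hk$-modules is equivalent to the derived $\infty$-category $D(k)$ \cite[Theorem 7.1.2.13]{Lur}.
\item Every associative algebra in this $\infty$-category is represented by a strict $Hk$-algebra \cite[Theorem 4.1.8.4]{Lur}.
\item If $\mathcal O$ is a topological colored operad and $\mathcal R\to C_*(\mathcal O;k)$ is a cofibrant resolution, then every $\mathcal O$-algebra in $D(k)$ is represented by a strict dg $\mathcal R$-algebra \cite[Theorem 4.1.1]{Hin}.
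\end{itemize}

\begin{proof}[Proof of Theorem \ref{A} for chain complexes]
Represent the dg algebra $A$ by an $Hk$-algebra. Hochschild homology and cohomology are preserved by symmetric monoidal equivalences. So the case of ring spectra makes them a $\KS$-algebra in $D(k)$, which is represented by a cofibrant $\mathcal R$-algebra $Z$.

The map $\mathcal R\to C_*(\KS;k)$ is a quasi-isomorphism between $\Sigma$-cofibrant operads. Hence the bar construction $\mathrm B(C_*(\KS;k),\mathcal R,Z)$ is quasi-isomorphic to $\mathrm B(\mathcal R,\mathcal R,Z)$, and so to $Z$. It is the required strict $C_*(\KS;k)$-algebra.
\end{proof}

\section{Factorization homology}

In this section $\mathcal O$ is either $\E_{d-1}$ or $\E_d^\partial$. The letter $N$ denotes a framed manifold of the corresponding dimension, without boundary in the first case.

Let $W$ run over the finite disjoint unions of colors of $\mathcal O$, one for each number of components of each color. Let $\Sigma_W$ be the group of permutations of components of equal color. It acts freely on $\Emb(W,N)$. Given an object $Y_c$ of $\mathbf C$ for each color $c$, let $Y^{\otimes W}$ be the tensor product with one factor for each component of $W$, and put
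\[T_NY=\coprod_W\Emb(W,N)\otimes_{\Sigma_W}Y^{\otimes W}.\]
The free $\mathcal O$-algebra monad is $(TY)_c=T_cY$. It acts on the right on $T_N$.

\begin{defi}
For an $\mathcal O$-algebra $X$ with cofibrant underlying objects, we set
\[\int_NX=|\,T_NT^\bullet X\,|.\]
For chain complexes, $|-|$ is the normalized total complex.
\end{defi}

The simplicial algebra $T^{\bullet+1}X$ resolves $X$ by free algebras on cofibrant objects, and operadic left Kan extension sends $TY$ to $N\mapsto T_NY$. So this is the usual bar model for the derived Kan extension, which is the definition of factorization homology in \cite{Hor}.

If the $Y_c$ are cofibrant, then
\begin{equation}\label{quillen}
K\longmapsto K\otimes_{\Sigma_W}Y^{\otimes W}
\end{equation}
is a left Quillen functor on $\Sigma_W$-simplicial sets with the projective structure, as one sees on generating cofibrations. The cofibrant $\Sigma_W$-simplicial sets are the free ones. Hence $T$ and $T_N$ preserve cofibrant objects.

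Moreover, $T_NT^\bullet X$ is Reedy cofibrant. For chain complexes the latching maps split, by the Dold--Kan decomposition. In the simplicial case, $T_NT^jX$ is a sum of terms $K\otimes_{\Sigma_W}X^{\otimes W}$, where $K$ is the free $\Sigma_W$-simplicial set of formal composites with $j+1$ levels. The latching map is induced by the inclusion of the composites in which one of the last $j$ levels consists of identities, so it is a cofibration. Thus $\int_NX$ is cofibrant and is the homotopy colimit of $T_NT^\bullet X$.

\begin{lemm}\label{formal}
Let $X$ be as above.
\begin{enumerate}
\item The assignment $N\mapsto\int_NX$ is an algebra over the operad of framed manifolds.
\item The map $\int_NX\otimes\int_{N'}X\to\int_{N\sqcup N'}X$ is a weak equivalence, and $\int_\varnothing X$ is the unit.
\item The augmentations $\int_cX\to X_c$ form a weak equivalence of $\mathcal O$-algebras.
\end{enumerate}
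\end{lemm}

\begin{proof}
Disjoint union and composition of embeddings make $N\mapsto T_NY$ an algebra. This structure is natural in $Y$ and commutes with the right action of $T$. Realization is lax symmetric monoidal, which gives (1).

An embedding of $W$ in $N\sqcup N'$ is a splitting of the components of $W$ into two sets, together with an embedding of each part. So the map in (2) is an isomorphism in the simplicial case. For chain complexes it is a weak equivalence by the Eilenberg--Zilber theorem. Also $T_\varnothing Y$ is the unit for every $Y$.

For (3), the augmented simplicial object $T^{\bullet+1}X\to X$ has an extra degeneracy.
\end{proof}

We now come to the only geometric step. We use the theorem of small simplices in the following form \cite[Corollary 3.5]{DI}: for any open cover of a space, the singular simplices contained in some member of the cover form a weakly equivalent subcomplex of the singular complex.

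Let $M$ be a framed $(d-1)$-manifold. If $\mathcal O=\E_{d-1}$, let $\pi:N\to M$ be the identity of $M$. If $\mathcal O=\E_d^\partial$, let it be the projection $M\times[0,1)\to M$.

\begin{lemm}\label{descent}
Let $\V$ be a family of open subsets of $M$ which is closed under pairwise intersection. Suppose that every finite subset of $M$ lies in a member of $\V$. Then the map
\[\hocolim_{V\in\V}\int_{\pi^{-1}V}X\longrightarrow\int_NX\]
is a weak equivalence.
\end{lemm}

\begin{proof}
Fix $W$ and put $S=\Emb(W,N)$. Let $S_V\subset S$ consist of the embeddings which send the origin of every component of $W$ into $\pi^{-1}V$. The sets $S_V$ are open, they cover $S$, and $S_V\cap S_{V'}=S_{V\cap V'}$.

\emph{The inclusion $\Emb(W,\pi^{-1}V)\subset S_V$ is a weak equivalence.} For $0<\lambda\leq1$, let $s_\lambda:W\to W$ be multiplication by $\lambda$ on each component, framed by the straight path from $\lambda$ to $1$. Precomposition with $s_\lambda$ preserves both spaces, and $s_1$ is the identity. For $\lambda$ small enough, it carries any given compact subset of $S_V$ into $\Emb(W,\pi^{-1}V)$. So all relative homotopy groups vanish.

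\emph{The map $\hocolim_VS_V\to S$ is a weak equivalence.} Form the Bousfield--Kan homotopy colimit of the singular complexes. In singular degree $n$ it is the disjoint union, over the simplices $\sigma:\Delta^n\to S$, of the nerves of the posets
\[\{V\in\V\mid\sigma(\Delta^n)\subset S_V\}.\]
Each of these posets is closed under intersection, so its nerve is contractible unless it is empty. The homotopy colimit is therefore weakly equivalent to the complex of simplices contained in some $S_V$. The theorem of small simplices gives the claim.

Together, the two claims show that
\[\hocolim_V\Emb(W,\pi^{-1}V)\to\Emb(W,N)\]
is a weak equivalence of free $\Sigma_W$-simplicial sets. Apply \eqref{quillen} and sum over $W$. This shows that $\hocolim_VT_{\pi^{-1}V}Y\to T_NY$ is a weak equivalence for every cofibrant $Y$. Now take $Y=T^jX$ and form the homotopy colimit over $j$.
\end{proof}

\section{Action of the higher versions of $\KS$}

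\begin{proof}[Proof of Theorem \ref{B}]
We may assume that the underlying objects of $X=(B,A)$ are cofibrant. By Lemma \ref{formal}(1), the pair
\[B'=\int_{D^d}X,\qquad H=\int_{M\times[0,1)}X\]
is an algebra over the suboperad $\MMod$ of $\Man_d$. By Lemma \ref{formal}(3), we have $B'\simeq B$ as $\E_d$-algebras. It remains to identify $H$.

Let $V$ be a framed $(d-1)$-manifold. Taking the product of embeddings with $[0,1)$, at every level of the bar construction, gives a map
\[\kappa_V:\int_VA\longrightarrow\int_{V\times[0,1)}X.\]
It is natural for framed embeddings and compatible with disjoint unions. Call $V$ \emph{good} if $\kappa_V$ is a weak equivalence. We must show that $M$ is good.

The disk $D^{d-1}$ is good, because both sides are compatibly augmented to $A$ and Lemma \ref{formal}(3) applies. Hence every framed manifold diffeomorphic to a disk is good. By Lemma \ref{formal}(2), so is every finite disjoint union of these. Applying Lemma \ref{descent} to both sides of $\kappa$, we see that a manifold is good if it has a family $\V$ as in that lemma whose members are all good. We use this twice.

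First, suppose that $M$ is diffeomorphic to an open subset of $\R^{d-1}$. In these coordinates, let $\V$ consist of the finite unions of pairwise disjoint open boxes contained in $M$. This family is closed under intersection, it contains a neighborhood of every finite set, and its members are good. So $M$ is good.

For general $M$ and $d\geq2$, let $\V$ consist of the open subsets that are diffeomorphic to open subsets of $\R^{d-1}$. These are good by the previous paragraph, and they are closed under intersection. Every finite set lies in one of them, namely a disjoint union of small disks. For $d=1$, let $\V$ consist of the finite subsets of $M$. In both cases we conclude that $M$ is good.
\end{proof}

Thomas's theorem \cite{Tho}, in the form used in \cite[Section 9]{Hor}, associates to an $\E_{d-1}$-algebra $A$ an $\E_d^\partial$-algebra $(Z,A')$. Here $A'\simeq A$ as $\E_{d-1}$-algebras, and $Z$ is weakly equivalent to the higher Hochschild cohomology $\mathrm{HH}_{\E_{d-1}}(A)$. Applying Theorem \ref{B} to it recovers \cite[Corollary 9.3]{Hor}.

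\begin{coro}\label{higher}
Let $A$ be an $\E_{d-1}$-algebra in a category $\mathbf C$ to which Thomas's theorem applies, and let $M$ be a framed $(d-1)$-manifold. Then $\mathrm{HH}_{\E_{d-1}}(A)$ and $\int_MA$ are weakly equivalent to the two components of an $\MMod$-algebra.\qed
\end{coro}

\begin{thebibliography}{MMSS}
\bibitem[AF]{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).
\bibitem[And]{And} R. Andrade, \emph{From manifolds to invariants of $E_n$-algebras}, Ph.D. thesis, MIT, 2010.
\bibitem[Bud]{Bud} R. Budney, \emph{Little cubes and long knots}, Topology 46 (2007).
\bibitem[BW]{BW} P. Boavida de Brito and M. Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. 15 (2013).
\bibitem[DI]{DI} D. Dugger and D. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004); arXiv:math/0111287.
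\bibitem[Dri]{Dri} V. Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math. J. 4 (2004).
\bibitem[DTT]{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{Formality of the homotopy calculus algebra of Hochschild (co)chains}, arXiv:0807.5117.
\bibitem[Fre]{Fre} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem[Hin]{Hin} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).
\bibitem[Hor]{Hor} G. Horel, \emph{Factorization homology and calculus \`a la Kontsevich Soibelman}, J. Noncommut. Geom. 11 (2017), 703--740.
\bibitem[Iwa]{Iwa} I. Iwanari, \emph{Differential calculus of Hochschild pairs for infinity-categories}, SIGMA 16 (2020), 097.
\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in Lecture Notes in Phys. 757, Springer, 2009.
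\bibitem[KT]{KT} J. Kock and B. To\"en, \emph{Simplicial localization of monoidal structures, and a non-linear version of Deligne's conjecture}, Compos. Math. 141 (2005).
\bibitem[Lur]{Lur} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[May]{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.
\bibitem[Mil]{Mil} J. Miller, \emph{Nonabelian Poincar\'e duality after stabilizing}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[MMSS]{MMSS} M. Mandell, J. P. May, S. Schwede and B. Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. 82 (2001).
\bibitem[MS]{MS} J. McClure and J. Smith, \emph{A solution of Deligne's Hochschild cohomology conjecture}, in Contemp. Math. 293, 2002.
\bibitem[MW]{MW} S. Morrison and K. Walker, \emph{Blob homology}, Geom. Topol. 16 (2012).
\bibitem[Tho]{Tho} J. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, Geom. Topol. 20 (2016), 1--48.
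\bibitem[WY]{WY} D. White and D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).
\end{thebibliography}

\end{document}
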